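\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Amp}{Amp}
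\DeclareMathOperator{\Spec}{Spec}

\title[A derived crystalline Torelli theorem]{A Derived Crystalline Torelli Theorem in Every Characteristic and over Reduced Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cohomological actions of Fourier--Mukai equivalences between twisted supersingular K3 surfaces over any reduced noetherian base of characteristic $p>0$, including $p=2$. Allowing a twist by a Brauer class of the base, they are exactly the monodromy invariant, orientation preserving isomorphisms of marked K3 crystals. This extends a theorem of Bragg, which concerns algebraically closed fields of odd characteristic. We deduce a derived Torelli theorem over arbitrary fields of positive characteristic, and we count twisted Fourier--Mukai partners in characteristic $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

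Derived equivalences of complex K3 surfaces are governed by Hodge theory, by theorems of Orlov \cite{Orl97} and, in the presence of a Brauer class, of Huybrechts and Stellari \cite{HS06}. For supersingular K3 surfaces, crystalline cohomology takes the place of Hodge theory. Starting from Ogus's Torelli theorem \cite{Ogu83} and the twisted Mukai crystals of \cite{BL18}, Bragg \cite{Bra21} proved that two twisted supersingular K3 surfaces over an algebraically closed field of odd characteristic are derived equivalent precisely when their crystals are isomorphic. He also showed that every orientation preserving isomorphism of marked crystals comes from an equivalence, and later that every equivalence preserves orientation \cite{Bra23}. Bragg and Yang \cite{BY23} constructed twisted Mukai crystals for all heights and characteristics, and proved existence and Torelli theorems for isogenies over algebraically closed fields of characteristic at least $5$.

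In this paper we remove both hypotheses on the ground field from Bragg's theorem. The characteristic may be $2$, and the field may be replaced by any reduced noetherian scheme $S$. The Artin invariant and the ample cone may vary from fiber to fiber.

A \emph{twisted supersingular K3 surface over $S$} is a smooth projective morphism $\pi\colon X\to S$ whose geometric fibers are K3 surfaces of Picard number $22$, together with a class $\alpha\in\Br(X)$. At a geometric point $s$, the numerical Grothendieck group $N_s$ of $(X_s,\alpha_s)$ is an oriented lattice of rank $24$ inside the twisted Mukai crystal. The pair is the \emph{marked K3 crystal} of the fiber. For $\ell\ne p$, the spaces $N_s\otimes\Q_\ell$ are the stalks of the lisse sheaf $\cH(X)=\bigoplus_iR^{2i}\pi_*\Q_\ell(i)$.

\begin{Theorem}\label{thm:main}
Let $p$ be any prime, let $S$ be a reduced noetherian $\F_p$-scheme, and let $(X,\alpha)$ and $(Y,\beta)$ be twisted supersingular K3 surfaces over $S$. For an isomorphism $g\colon\cH(X)\to\cH(Y)$ the following are equivalent.
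\begin{enumerate}
\item For some $c\in\Br(S)$, the map $g$ is induced by a Fourier--Mukai equivalence $D(X,\alpha)\to D(Y,\beta+c)$ over $S$.
\item At every geometric point of $S$, the map $g$ comes from an orientation preserving isomorphism of marked K3 crystals.
\item The condition in \textup{(2)} holds at the geometric generic points of $S$.
\end{enumerate}
\end{Theorem}

In particular, twisted supersingular K3 surfaces over a finite field are Fourier--Mukai partners if and only if their marked crystals admit an orientation preserving isomorphism compatible with the Galois action. Over an algebraically closed field the marking can be discarded.

\begin{Theorem}\label{thm:unmarked}
Over an algebraically closed field of any characteristic $p>0$, two twisted supersingular K3 surfaces are Fourier--Mukai partners if and only if their twisted Mukai crystals are isomorphic as K3 crystals. If $p=2$, it suffices that they be isomorphic as $F$-crystals, with the pairings forgotten.
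\end{Theorem}

The new case of Theorem \ref{thm:unmarked} is $p=2$. For untwisted surfaces in characteristic $2$ there is a Torelli theorem of Rudakov and Shafarevich \cite{RS81}. Of that theorem we use only the uniqueness of the surface with Artin invariant $1$. Derived equivalences of K3 surfaces over nonclosed fields, and equivariant ones over $\mathbb C$, have been studied by Hassett and Tschinkel \cite{HT17,HT23}.

The class $c$ cannot be omitted from Theorem \ref{thm:main} (Example \ref{ex:brauer}), and Theorem \ref{thm:unmarked} is false over finite fields (Example \ref{ex:marking}). We prove nothing over nonreduced bases, where the invariants above cannot detect infinitesimal deformations.

There are two main difficulties. In characteristic $2$, the denominators of the Chern character obstruct the direct proof that an equivalence preserves the crystal. We show that the second Chern class of the kernel suffices, provided that all partners are considered simultaneously. The theorem over an algebraically closed field then follows by induction on the Artin invariant, an idea taken from Bragg and Lieblich's proof of Ogus's theorem \cite{BL18}. Over a base, the difficulty is that the usual proof matches ample cones by spherical twists along $(-2)$-curves, and such curves may exist only in special fibers or after a field extension. We avoid these twists by finding a Mukai vector whose moduli spaces on $X$ and on $Y$ have ample cones that already overlap.

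Sections \ref{sec:crystals} and \ref{sec:moduli} treat crystals and moduli spaces. Theorem \ref{thm:main} is proved in Section \ref{sec:torelli}. Section \ref{sec:applications} contains the proof of Theorem \ref{thm:unmarked} and the applications. Two lifting arguments are placed in an appendix.

\subsection{Notation}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $W=W(k)$. The Brauer group is the group of classes of Azumaya algebras, written additively, and pullbacks of Brauer classes are suppressed. Twisted sheaves are taken on a fixed $\mathbb G_m$-gerbe, and $D(X,\alpha)$ is the category of perfect complexes of $\alpha$-twisted sheaves. An \emph{equivalence} over $S$ always means a Fourier--Mukai equivalence with a perfect kernel on $X\times_SY$. Whether a kernel gives an equivalence can be checked on geometric fibers. A \emph{root} is a vector of square $-2$.

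\section{Twisted K3 crystals}\label{sec:crystals}

Let $X$ be a supersingular K3 surface over $k$. We use the following facts, which hold for every $p$. The lattice $\NS(X)$ has discriminant $-p^{2\sigma(X)}$ with $1\le\sigma(X)\le10$, and $p\Br(X)=0$ \cite{Art74,RS81}. If $\varphi$ denotes $p^{-1}$ times the Frobenius, then $\NS(X)\otimes\Z_p$ is the set of $\varphi$-invariant elements of $H^2(X/W)$ \cite{Ogu79}. The cup product on $H^2(X/W)$ is perfect, and it is even \cite[Theorem 4.7]{Ogu83}.

\subsection{The twisted Mukai crystal}
We recall constructions from \cite{BL18,Bra21}; see \cite[\S\S2--3]{BY23} for arbitrary $p$. Let $\alpha\in\Br(X)$. An $n\alpha$-twisted line bundle $\cL$ normalizes the Chern character of $\alpha$-twisted bundles by
\[
\ch(E)=\ch(E^{\otimes n}\otimes\cL^{-1})^{1/n}.
\]
Two normalizations differ by $e^t$ with $t\in\NS(X)_\Q$. We write $[E]=\ch(E)\sqrt{\td X}$ for the Mukai vector. With the Mukai pairing
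\[
\langle(r,D,t),(r',D',t')\rangle=D.D'-rt'-r't,
\]
we have $\chi(E,E')=-\langle[E],[E']\rangle$. The Mukai vectors therefore form a copy of the numerical Grothendieck group, which we denote by $N=N(X,\alpha)$. The letter $v$ always denotes the class $(0,0,1)$ of a point.

Take $n=p$. Then $\cL$ determines a lift $\alpha'\in H^2(X,\mu_p)$ of $\alpha$. The sign is chosen so that, whenever $L$ is an $\alpha$-twisted line bundle, $\alpha'$ is the Kummer class of $L^p\otimes\cL^{-1}$. The map
\[
d\log\colon H^2(X,\mu_p)\to H^2_{\mathrm{dR}}(X)=H^2(X/W)/p
\]
is injective and sends Kummer classes to first Chern classes. A \emph{B-field} is an element $B\in p^{-1}H^2(X/W)$ such that $pB$ reduces to $d\log\alpha'$. The \emph{twisted Mukai crystal} is
\[
\tH=e^B\bigl(W\oplus H^2(X/W)\oplus W\bigr)\subset N\otimes W[1/p].
\]
Here $\varphi$ acts on the right side through the Frobenius of $W$. The lattice $\tH$ is even and self-dual, and it is a K3 crystal with Frobenius $p\varphi$ \cite[\S2]{BY23}. In particular,
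\begin{equation}\label{eq:length}
(\tH+\varphi\tH)/\tH\quad\text{has length one.}
\end{equation}
Adding an integral class to $B$ does not change $\tH$, and changing $\cL$ multiplies $N$ and $\tH$ by the same $e^t$. So $\tH=\tH(X,\alpha)$ is a well defined lattice in $N\otimes W[1/p]$.

\begin{Definition}
An \emph{isomorphism of marked K3 crystals}, or \emph{marked isomorphism}, is an isometry $g\colon N(X,\alpha)\to N(Y,\beta)$ whose linear extension carries $\tH(X,\alpha)$ onto $\tH(Y,\beta)$. It is \emph{orientation preserving} if it respects the orientations of positive planes given by the ordered pairs $(1,0,-1),(0,H,0)$ with $H$ ample.
\end{Definition}

\subsection{Twisted Chern classes and the marking}
The next lemma is a variant of the argument in \cite[Appendix A]{Bra21}.

\begin{Lemma}\label{lem:chern}
Let $Z$ be a K3 surface or a product of two, with a $p$-torsion Brauer class and with $\cL$ and $B$ as above. For a twisted perfect complex $E$, write
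\[
e^{-B}\ch(E)=r+c_1+(\tfrac12c_1^2-c_2)+\cdots.
\]
Then $c_i\in H^{2i}(Z/W)$ for $i=1,2$.
\end{Lemma}
\begin{proof}
By the Whitney formula we may assume that $E$ is a bundle. Its flag bundle $\rho\colon Z'\to Z$ is a smooth projective variety, on which $E$ is filtered by twisted line bundles $L_1,\dots,L_r$. The class $c_1(L_j^p\otimes\cL^{-1})-p\rho^*B$ vanishes in de Rham cohomology, so it equals $px_j$ for some $x_j\in H^2(Z'/W)$. Rationally, $\rho^*(e^{-B}\ch E)=\sum e^{x_j}$. Hence $\rho^*c_i$ is the elementary symmetric function $e_i(x)$. Moreover $\rho_*(x_1^{r-1}x_2^{r-2}\cdots x_{r-1})=\pm1$, as one computes on a fiber. For $a\in H^*(Z/W)$ we obtain
\[
\int_Zc_ia=\pm\int_{Z'}e_i(x)\,x_1^{r-1}\cdots x_{r-1}\,\rho^*a\in W.
\]
Since $H^*(Z/W)$ is free, Poincar\'e duality gives the claim.
\end{proof}

\begin{Proposition}\label{prop:marking}
We have $N=\tH\cap(\Z\oplus\NS(X)\oplus\Z)[1/p]$. Furthermore $(N\cap v^\perp)/\Z v=\NS(X)$, and the ranks of the elements of $N$ are the multiples of the order of $\alpha$.
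\end{Proposition}
\begin{proof}
Call the intersection $N'$, and let $E$ be a twisted bundle. Lemma \ref{lem:chern} and the evenness of $H^2(X/W)$ give $[E]\in\tH$. The pullback of $E$ by the absolute Frobenius, tensored with $\cL^{-1}$, is an ordinary bundle with Chern character $\sum p^i\ch_i(E)$. So $[E]$ is integral away from $p$, and $N\subset N'$.

If $(r,D,t)\in N'$, then $r\in\Z$ and $D-rB\in H^2(X/W)$. Thus $pD$ lies in $\NS(X)$ and has Kummer class $r\alpha'$, so $r\alpha=0$. If $r=0$ then $D\in\NS(X)$, and if also $D=0$ then $t\in\Z$. Conversely, there is a twisted bundle whose rank is the order of $\alpha$ \cite[Theorem 4.2.2.3]{Lie08}, and every integral curve on $X$ carries a twisted sheaf of rank one by Tsen's theorem. Together with $v$ these generate $N'$.
\end{proof}

In particular $N$ is even of signature $(2,22)$, it is unimodular away from $p$, and $N\otimes\Z_p=\tH^{\varphi=1}$. It does not change under extension of $k$.

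A marked isomorphism $g$ with $g(v)=v$ induces a map $g_0$ on $v^\perp/v$. This is an isometry $\NS(X)\to\NS(Y)$ carrying $H^2(X/W)$ onto $H^2(Y/W)$. The map $g$ is the product of $(1,g_0,1)$ and some $e^y$. So it preserves orientation exactly when $g_0$ preserves the positive cones.

\begin{Lemma}\label{lem:unipotent}
A marked isomorphism $g\colon N(X,\alpha)\to N(X,\beta)$ with $g(v)=v$ and $g_0=\mathrm{id}$ is induced by tensoring with a $(\beta-\alpha)$-twisted line bundle.
\end{Lemma}
\begin{proof}
Choose B-fields $B$ and $B'$ for $\alpha$ and $\beta$. We have $g=e^y$ with $y\in\NS(X)[1/p]$. As $g$ respects the crystals, $B'-B-y\in H^2(X/W)$. Hence $py\in\NS(X)$, and after changing the normalization for $\alpha$ we may take $y=0$. The injectivity of $d\log$ now gives $\alpha'=\beta'$. An isomorphism of the two $\mu_p$-gerbes provides a twisted line bundle with $c_1=0$.
\end{proof}

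\subsection{Characteristic subspaces}
For odd $p$ the following is due to Ogus \cite[\S3]{Ogu79}. We give a version of the standard argument that includes $p=2$.

\begin{Proposition}\label{prop:char}
The group $V=N^\vee/N$ is killed by $p$, and $q(x)=px^2/2\bmod p$ is a nondegenerate quadratic form on it, with polar form $b(x,y)=p\langle x,y\rangle\bmod p$. The subspace
\[
K=\tH/(N\otimes W)\subset V_k
\]
is totally singular and satisfies $K=K^\perp$, $K\cap V=0$, and $\sum_i\varphi^iK=V_k$. The form $q$ is not split.
\end{Proposition}
\begin{proof}
The lattices $H_i=\tH+\varphi\tH+\dots+\varphi^i\tH$ lie in $N^\vee\otimes W$. Let $d\ge1$ be minimal with $\varphi H_d=H_d$. By \eqref{eq:length}, $H_i/H_{i-1}$ has length one for $1\le i\le d$. For $0<i<d$ we have $\varphi H_{i-1}\subset H_i\cap\varphi H_i\subsetneq\varphi H_i$, and so $H_i\cap\varphi H_i=\varphi H_{i-1}$. Descending induction on $i$ shows that, for a submodule $T$,
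\begin{equation}\label{eq:stable}
T=\varphi T\ \text{ and }\ T\subset H_{d-1}\quad\Longrightarrow\quad T\subset\tH.
\end{equation}
The largest $\varphi$-stable submodule of $\tH$ is $N\otimes W$, so dually $H_d=N^\vee\otimes W$. Applying \eqref{eq:stable} to $pH_d$ gives $pN^\vee\subset N$.

It follows that $x\mapsto px^2/2$ is additive modulo $W$ on $H_d$. It takes values in $W$ on each $\varphi^i\tH$, and hence everywhere. So $q$ is well defined. As $\tH$ is even and self-dual, $q$ vanishes on $K$ and $K=K^\perp$. The next two assertions restate $\tH^{\varphi=1}=N\otimes\Z_p$ and $H_d=N^\vee\otimes W$. Finally, by \eqref{eq:length}, $\varphi$ exchanges the two families of maximal totally singular subspaces, so $q$ is not split.
\end{proof}

The \emph{Artin invariant} is $\sigma(X,\alpha)=\dim K$, so that $\dim V=2\sigma(X,\alpha)$. An isometry of the lattices $N$ is a marked isomorphism if and only if it respects the subspaces $K$.

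If $\alpha\ne0$ then $v/p\in N^\vee$. We let $f\in V$ be its class, which is nonzero and singular. If $\alpha=0$ we put $f=0$. In both cases Proposition \ref{prop:marking} shows that
\begin{equation}\label{eq:rankzero}
\text{the image of $\tH\cap v^\perp$ in $K$ is $K\cap f^\perp$.}
\end{equation}

\begin{Lemma}\label{lem:plane}
If $\alpha\ne0$, there is a primitive isotropic $w\in N$ of rank $p$ with $w/p\in N^\vee$. Consequently $N\cong\NS(X)\oplus(\Z v+\Z w)$ and $\sigma(X,\alpha)=\sigma(X)+1$.
\end{Lemma}
\begin{proof}
Since $v$ is primitive, some $y\in N^\vee$ has $\langle y,v\rangle=-1$. Put $w=py+(py^2/2)v$. This vector is isotropic and lies in $pN^\vee\subset N$. It is primitive because its rank is minimal. The plane $\Z v+\Z w$ is an orthogonal summand because $v/p$ and $w/p$ lie in $N^\vee$.
\end{proof}

\begin{Lemma}\label{lem:nikulin}
Every isometry between the forms $(V,q)$ of $(X,\alpha)$ and $(Y,\beta)$ lifts to an orientation preserving isometry $N(X,\alpha)\to N(Y,\beta)$. Likewise, every isometry between the discriminant forms of $\NS(X)$ and $\NS(Y)$ lifts to an isometry preserving the positive cones.
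\end{Lemma}
\begin{proof}
These lattices are even and indefinite, and their rank exceeds the length of the discriminant group by at least $2$. A lift therefore exists by \cite[Theorem 1.14.2]{Nik79}. At every prime they have an even unimodular summand of rank at least $2$, which represents $2$. So they contain a vector of square $2$ \cite[Chapter 9, Theorem 1.5]{Cas78}. The reflection in that vector is trivial on the discriminant group and reverses the orientation, or the positive cone. We compose with it if necessary.
\end{proof}

\section{Moduli of twisted sheaves in families}\label{sec:moduli}

In this section $S$ is a connected reduced noetherian $\F_p$-scheme and $(X,\alpha)$ is a twisted supersingular K3 surface over $S$. Fix a twisted bundle $G$ on $X$, and normalize Chern characters by $\cL=\det G$, so that $c_1(G)=0$. This embeds each $N_s=N(X_s,\alpha_s)$ in the stalk of $\cH(X)$. Perfect complexes on $X$ give global sections of $\cH(X)$, and equivalences over $S$ give isomorphisms of these sheaves.

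Let $H$ be relatively ample. Stability of a torsion free twisted sheaf $E$ on a fiber refers to the polynomial $\chi(G,E(mH))/\rk E$. The semistable sheaves with a fixed Hilbert polynomial form a universally closed stack of finite type over $S$, and the stable ones form a $\mathbb G_m$-gerbe over a quasi-projective $S$-scheme. This is Simpson's construction for modules over $\mathcal End(G)$. It holds in any characteristic by \cite{Lan04} and \cite[Theorem 1.1]{Lan14}, and over any noetherian base by approximation.

Prescribing the Mukai vector to be a global section $y$ of $\cH(X)$ is an open and closed condition. If all semistable sheaves with this vector are stable, we thus get a projective $S$-scheme $M=M_H(y)$, a class $\gamma\in\Br(M)$, and a $(-\gamma\boxplus\alpha)$-twisted universal sheaf on $M\times_SX$.

\subsection{Global classes}
We will use the following remark twice.
\begin{itemize}
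\item[$(*)$] A proper unramified $S$-scheme with at most one point in each geometric fiber is a closed subscheme of $S$. If it contains the generic points, it equals $S$, because $S$ is reduced.
\end{itemize}

\begin{Lemma}\label{lem:picard}
Let $\delta\in\Br(X)$, with Chern characters normalized as above, and let $D$ be a global section of $R^2\pi_*\Q_\ell(1)$. Suppose that on each geometric generic fiber $D$ is the class of a $\delta$-twisted line bundle. Then for some $c\in\Br(S)$ there is a $(\delta+c)$-twisted line bundle on $X$ with class $D$.
\end{Lemma}
\begin{proof}
Consider the moduli space of torsion free $\delta$-twisted sheaves with Mukai vector $(1,D,D^2/2+1)$. They have rank one, so they are stable, and their vector has square $-2$, so they are invertible. A line bundle on a K3 surface is rigid and is determined by its class. By $(*)$ the moduli space is $S$, and the universal sheaf is the required line bundle.
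\end{proof}

Let $\Lambda$ be the group of global sections $y$ of $\cH(X)$ with $y_s\in N_s$ for all geometric points $s$. It embeds in every $N_s$. Let $P=P(X)$ be the $\Q$-span of the classes of line bundles on $X$. Lemma \ref{lem:picard} with $\delta=0$ shows that the middle component of any $y\in\Lambda$ lies in $P$, since $\Br(S)$ is torsion. On the other hand, $\Lambda$ contains $v$ and all $[G\otimes L]$ with $L\in\Pic(X)$. Therefore
\[
\Lambda_\Q=\Q\oplus P\oplus\Q.
\]
By the Hodge index theorem, $\Lambda$ is nondegenerate and its orthogonal complement in each $N_s$ is negative definite. Orthogonal projection maps $N_s$ into $\Lambda^\vee$. Let $\Amp(X)\subset P_\R$ be the open cone spanned by the relatively ample classes.

\begin{Definition}
An isotropic vector $u\in\Lambda$ is \emph{good} if, for every $s$, it is primitive in $N_s$ and no root of $N_s$ has its projection to $\Lambda_\Q$ in $\Q u$.
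\end{Definition}

If $S=\Spec k$, every primitive isotropic vector is good. In general, the isotropic lines of $\Lambda_\R$ not orthogonal to $v$ are the lines $\R e^x$ with $x\in P_\R$, where $e^x=(1,x,x^2/2)$.

\begin{Lemma}\label{lem:dense}
Every line $\R e^x$ is a limit of lines spanned by good vectors.
\end{Lemma}
\begin{proof}
The vector $v$ is good. Indeed, a root projecting into $\Q v$ would have the form $(0,C,t)$ with $C^2=-2$ and $C.H=0$, which is impossible for $H$ ample.

We may assume that $x\in P$. Choose a nonzero $a\in\Lambda\cap\Q e^x$, and choose $y\in\Lambda\cap a^\perp$ with $y^2\ne0$. For $j\in\Z$, the Eichler transvection
\[
z\longmapsto z-j\langle y,z\rangle a+j\langle a,z\rangle y-\tfrac12j^2y^2\langle a,z\rangle a
\]
is an isometry of each $N_s$ that preserves $\Lambda$. It therefore sends $v$ to a good vector. Since $\langle a,v\rangle\ne0$, the line through that vector tends to $\R a$ as $j\to\infty$.
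\end{proof}

\subsection{Two dimensional moduli spaces and their polarizations}
Let $u=re^x$ be a good vector of rank $r>0$. The middle components of the vectors in $e^{-x}\Lambda^\vee$ form a lattice $P_u\subset P$. Call a rational class $H\in\Amp(X)$ \emph{$u$-generic} if $H.D\ne0$ for all $D\in P_u$ with $-2r^2\le D^2<0$. This excludes a locally finite set of hyperplanes.

The polarization in the next result is the usual one on a Mukai dual; compare \cite{Huy08}. The proof of nefness is an elementary form of the positivity argument of \cite{BM14}.

\begin{Proposition}\label{prop:moduli}
Let $H$ be $u$-generic. Then all semistable sheaves with vector $u$ are stable, $(M,\gamma)=(M_H(u),\gamma)$ is a twisted supersingular K3 surface over $S$, and the universal sheaf defines an equivalence
\[
\Psi\colon D(M,\gamma)\to D(X,\alpha)
\]
sending the point class to $u$. Under the induced identification of $P(M)$ with the subquotient $u^\perp/u$ of $\Lambda_\Q$, the vector $-e^x(0,H,0)$ gives a relatively ample class.
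\end{Proposition}
\begin{proof}
\emph{Stability.} Let $E$ be a slope semistable sheaf with vector $u$ on a geometric fiber. Write the vectors of its slope stable factors as $e^x(r_i,D_i,t_i)$. Then $D_i.H=0$ and $\sum t_i=0$. The factors are simple, so $D_i^2-2r_it_i\ge-2$. Dividing by $r_i$ and summing gives $\sum(-D_i^2)/r_i\le2r$. Each term is nonnegative, so $D_i^2\ge-2r^2$. The projection of $D_i$ to $P$ lies in $P_u$, is orthogonal to $H$, and has square between $D_i^2$ and $0$. By genericity it vanishes.

Thus a subsheaf of $E$ with the same slope has vector $e^x(r',D',t')$ with $D'\perp P$. By Riemann--Roch, its reduced Hilbert polynomial minus that of $E$ is $t'\rk G/r'$. So $E$ is semistable if and only if $t'\le0$ for all such subsheaves. The same computation applies if $G$ is replaced by any twisted bundle on the fiber whose $c_1$ lies in $P$.

If $E$ is semistable, each stable factor has vector $e^x(r',D',0)$ with $D'\perp P$. This vector projects into $\Q u$ and has square $D'^2\in\{0,-2\}$. As $u$ is good, it is not a root. So $D'=0$, and primitivity gives $r'=r$. Hence $E$ is stable.

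\emph{The equivalence.} All fibers of $M$ are nonempty, by Lemma \ref{lem:nonempty} and the independence of $G$ just noted. For a stable sheaf $E$, the trace $\Ext^2(E,E)\to H^2(\cO)$ is an isomorphism by Serre duality. It takes the obstruction to deforming $E$ to the obstruction to deforming $\det E$. By Lemma \ref{lem:picard} with $\delta=r\alpha$, the determinant extends over $X$ \'etale locally on $S$. Since line bundles on the fibers are rigid, its obstruction always vanishes. So $M\to S$ is smooth, of relative dimension $u^2+2=2$.

The usual argument of Mukai and Bridgeland now applies on each fiber, as in \cite{LO15} and \cite[\S4.1]{BL18}. Distinct stable sheaves with vector $u$ are orthogonal and the Kodaira--Spencer maps are bijective, so $\Psi_s$ is fully faithful, in any characteristic. It is an equivalence because $D(X_s,\alpha_s)$ is indecomposable with Serre functor $[2]$. Therefore $M_s$ is connected, has trivial canonical bundle, and has $\rho=b_2=22$.

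\emph{Ampleness.} Put $h=e^x(0,H,0)$, and let $A\in P(M)$ correspond to $-h$. Let $\nu\colon C\to M_s$ be the normalization of an integral curve. Choose a $\gamma$-twisted line bundle $L$ on $C$ of large degree, and let $\cE$ be the pullback of the universal sheaf to $C\times X_s$, tensored with $L$. Then $F=\Psi(\nu_*L)=\mathrm{pr}_{X*}\cE$ is a sheaf.

Let $Z\subset C$ be a reduced divisor of large degree. The sheaf $\mathrm{pr}_{X*}(\cE(-Z))$ is torsion free and generically zero, hence zero. So $F$ embeds in the slope semistable sheaf $\bigoplus_{z\in Z}\cE_z$. It follows that
\[
A.\nu_*C=-\langle h,[F]\rangle=-H.\bigl(c_1(F)-\rk(F)x\bigr)\ge0.
\]
Thus $A$ is nef on $M_s$, and $A^2=H^2>0$. If $A$ were not ample, it would be orthogonal to a $(-2)$-curve. This would give a root of $N_s$ orthogonal to $u$ and $h$. Such a root has the form $e^x(r',D,0)$ with $D^2=-2$ and $D.H=0$. Genericity forces $D\perp P$, which contradicts the goodness of $u$.
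\end{proof}

\begin{Corollary}\label{cor:partner}
Over $k$, every primitive isotropic $u\in N(X,\alpha)$ is the image of the point class under an equivalence $D(Y,\beta)\to D(X,\alpha)$, where $(Y,\beta)$ is a twisted supersingular K3 surface.
\end{Corollary}
\begin{proof}
If $u$ has nonzero rank, use Proposition \ref{prop:moduli}, and a shift if the rank is negative. The vectors $e^x$ span $N_\Q$, so in general there is a primitive isotropic $u'$ of positive rank with $\langle u,u'\rangle\ne0$. On the partner associated to $u'$, the vector $u$ has nonzero rank.
\end{proof}

\section{Crystalline Torelli theorems}\label{sec:torelli}

\subsection{The action of an equivalence}
For odd $p$ the invariance of the crystal is proved in \cite{Bra21}; see also \cite[\S3]{BY23}. Here is a proof that is uniform in $p$.

\begin{Proposition}\label{prop:necessary}
An equivalence $\Phi\colon D(X,\alpha)\to D(Y,\beta)$ of twisted supersingular K3 surfaces over $k$ induces an orientation preserving marked isomorphism.
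\end{Proposition}
\begin{proof}
The equivalence induces an isometry of numerical Grothendieck groups, which preserves orientation by \cite[Theorem 8.1]{Bra23}. We must show that it respects $K$.

Let $\cP$ be the kernel and let $B,B'$ be B-fields. For $h\in H^2(X/W)$ and $h'\in H^2(Y/W)$, Grothendieck--Riemann--Roch gives
\[
\bigl\langle\Phi(e^B(0,h,0)),e^{B'}(0,h',0)\bigr\rangle
=\int_{X\times Y}hh'\,e^{B-B'}\ch(\cP).
\]
The Todd classes do not contribute, because $h$ and $h'$ annihilate the point classes. In the notation of Lemma \ref{lem:chern}, write $c_1=a+a'$ with $a\in H^2(X/W)$ and $a'\in H^2(Y/W)$. The integral equals $(h.a)(h'.a')-\int hh'c_2$, which lies in $W$. By \eqref{eq:rankzero}, the subspaces $K\cap f^\perp$ of the two surfaces are orthogonal under $b$.

Now consider all equivalences from twisted supersingular K3 surfaces to $(X,\alpha)$, indexed by $j$. Each gives a subspace $K_j\subset V_k$ and a vector $f_j\in V$. Put $L_j=K_j\cap f_j^\perp$. These subspaces are totally singular and, by the above, pairwise orthogonal. So they all lie in one maximal totally singular subspace $K_*$.

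If $f_j=0$, then $K_*=K_j$. If $f_j\ne0$, then $f_j\notin K_j$ and $L_j$ is a hyperplane in $K_j$. Exactly two maximal totally singular subspaces contain it, namely $K_j$ and $L_j+kf_j$. So for every $j$,
\[
K_*=K_j\qquad\text{or}\qquad 0\ne f_j\in K_*.
\]
The first alternative holds for some $j$. This is clear if $\alpha=0$. If $\alpha\ne0$, Lemma \ref{lem:plane} and Corollary \ref{cor:partner} give two indices whose vectors are the classes of $v/p$ and $w/p$. These are not orthogonal, so they cannot both lie in $K_*$.

It follows that $K_*\cap V=0$. This excludes the second alternative for every $j$, so all the $K_j$ coincide.
\end{proof}

\subsection{Algebraically closed fields}

\begin{Theorem}\label{thm:closed}
Let $X$ and $Y$ be supersingular K3 surfaces over $k$.
\begin{enumerate}
\item Every orientation preserving marked isomorphism $g\colon N(X,\alpha)\to N(Y,\beta)$ is induced by an equivalence.
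\item Every isometry $\NS(X)\to\NS(Y)$ that carries $H^2(X/W)$ onto $H^2(Y/W)$ and an ample class to an ample class is induced by an isomorphism.
\end{enumerate}
\end{Theorem}

Part (2) is the classical form of the Torelli theorem \cite{Ogu83,RS81,BL18}. It is included because the induction passes through it.

\begin{proof}
Let $T(\sigma)$ be statement (1) for $\sigma(X,\alpha)=\sigma$, and let $U(\sigma)$ be statement (2) for $\sigma(X)=\sigma$. By Proposition \ref{prop:necessary}, in proving (1) we may compose $g$ with the action of any equivalence.

\emph{Step 1: $T(\sigma)$ implies $U(\sigma)$.} Extend the given isometry by fixing $(1,0,0)$ and $(0,0,1)$. The extension is induced by an equivalence, and Lemma \ref{lem:filtered} gives the isomorphism.

\emph{Step 2: $U(\sigma(X))$ implies \textup{(1)} for $(X,\alpha)$.} Applying Corollary \ref{cor:partner} to $g(v)$ and replacing $(Y,\beta)$, we may assume that $g(v)=v$. Then $g_0$ preserves the positive cones. A twisted line bundle on a $(-2)$-curve $C\subset Y$ is spherical. Its spherical twist fixes $v$ and acts on $\NS(Y)$ as the reflection in $C$. Composing with such twists, we may assume that $g_0$ sends an ample class to an ample class. By $U(\sigma(X))$ we reduce to $X=Y$ and $g_0=\mathrm{id}$, and Lemma \ref{lem:unipotent} applies.

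\emph{Step 3: $U(\sigma-1)$ implies $T(\sigma)$ for $\sigma\ge2$.} If $\alpha\ne0$, then $\sigma(X)=\sigma-1$ and Step 2 applies. Suppose that $\alpha=0$. Since $\dim V\ge4$, there is a nonzero singular vector in $V$. Lift it to $x\in\NS(X)^\vee$. Then $x^2/2\in\Z$, and $u=pe^x$ is a primitive isotropic vector of $N$ with $u/p\in N^\vee$. On the partner associated to $u$ all ranks are divisible by $p$, so its Brauer class is nonzero. We replace $X$ by this partner.

\emph{Step 4: $T(1)$ holds.} Here $\alpha=\beta=0$. For odd $p$, the statement $U(1)$ is a case of \cite[Theorem II]{Ogu83}, extended to $p=3$ in \cite{BL18}, and Step 2 applies.

Let $p=2$. There is a unique surface with Artin invariant $1$. Its N\'eron--Severi lattice is the sum of a hyperbolic plane and $D_{20}$, and it is cut out in $\mathbb P^2\times\mathbb P^2$ by
\[
\textstyle\sum x_iy_i^2=\sum x_i^2y_i=0
\]
\cite[Theorem 1.1 and \S2.1]{DK03}. So we may take $X=Y$. Let $\omega$ be a primitive cube root of unity. Multiplying $x_0$ and $y_0$ by $\omega$ fixes both equations. It defines an automorphism $\psi$ of order $3$, which multiplies the $2$-form by $\omega^2$ by the residue formula. Since $H^2(X,\cO_X)$ is a quotient of $K$, the action of $\psi$ on $V$ is nontrivial.

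The orthogonal group of the anisotropic plane $V$ is $\mathfrak S_3$, and its involutions exchange the two singular lines of $V_k$. Hence $\psi$ generates the stabilizer of $K$, and we may assume that $g$ is trivial on $V$. Composing if necessary with the reflection $\tau$ in $[\cO_X]$, which is induced by a spherical twist, we may also assume that $\det g=1$.

The lattice $N$ contains two hyperbolic planes, and its form has rank $22$ modulo $2$ and rank $24$ modulo $3$. By Kneser's theorem, in the form \cite[Proposition 3.4]{GHS09}, its orientation preserving isometries that have determinant $1$ and are trivial on $V$ are generated by the Eichler transvections along $(0,0,1)$ and $(1,0,0)$. These are the maps $e^D$ and $\tau e^D\tau$ with $D\in\NS(X)$. All of them are induced by equivalences. This proves $T(1)$, and Steps 1 and 3 complete the induction.
\end{proof}

\subsection{Reduced bases}

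\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:necessary} shows that (1) implies (2), which implies (3). Assume (3). We may suppose that $S$ is connected.

\emph{Step 1: $g$ identifies the lattices $N_s$ at every point.} Given $s$, choose a discrete valuation ring $R$ and a map $\Spec R\to S$ sending the closed point to the image of $s$ and the generic point to a generic point of $S$. By Theorem \ref{thm:closed}, after enlarging $R$ there is a kernel over its fraction field that induces $g$. Extend its cohomology sheaves to $R$-flat twisted sheaves, and restrict their alternating sum to the closed fiber. The resulting class in $K$-theory induces $g_s$, because two maps of lisse sheaves on $\Spec R$ that agree generically are equal. So $g_s$ maps $N(X_s,\alpha_s)$ into $N(Y_s,\beta_s)$. The same argument applies to $g^{-1}$.

We use $g$ to identify the lattices $N_s$ and $\Lambda$ of the two families. The two notions of good vector then agree. Let $v,w\in\Lambda$ be the point classes of $X$ and $Y$. By Lemma \ref{lem:dense} there is a good vector of positive rank on $X$ that is not orthogonal to $w$. Replacing $(X,\alpha)$ by the corresponding moduli space, we may assume that $\langle v,w\rangle\ne0$.

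\emph{Step 2: making the ample cones overlap.} In this step orthogonal complements are taken in $\Lambda_\R$. Let $u$ be an isotropic vector orthogonal to neither $v$ nor $w$. The space $u^\perp\cap v^\perp$ maps isometrically onto both $v^\perp/v=P(X)_\R$ and $u^\perp/u$. Let $C_X(u)\subset u^\perp/u$ be the subset corresponding to $\Amp(X)\cup-\Amp(X)$. If $u=re^x$, the class $H$ corresponds to $e^x(0,H,0)$. Define $C_Y(u)$ in the same way, using $w$. The condition
\begin{equation}\label{eq:overlap}
C_X(u)\cap C_Y(u)\ne\emptyset
\end{equation}
is an open condition on the line $\R u$. We show that some real line satisfies it.

The space $v^\perp\cap w^\perp$ maps isometrically onto $P(X)_\R$ and onto $P(Y)_\R$. Choose $a$ and $a'$ in it, representing elements of $\Amp(X)$ and of $\pm\Amp(Y)$, with $a^2=a'^2=1$. Choose the sign so that $\langle a,a'\rangle\le0$. Put
\[
\lambda=\frac{1-\langle a,a'\rangle}{\langle v,w\rangle}\ne0,\qquad h=a+\lambda v,\qquad h'=a'+w.
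\]
Then $h^2=h'^2=\langle h,h'\rangle=1$. So $u_0=h-h'$ is isotropic and orthogonal to $h$ and $h'$. Both $\langle u_0,v\rangle=-\langle v,w\rangle$ and $\langle u_0,w\rangle=\lambda\langle v,w\rangle$ are nonzero. The common class of $h$ and $h'$ modulo $u_0$ lies in $C_X(u_0)\cap C_Y(u_0)$.

By Lemma \ref{lem:dense}, some good vector $u$ satisfies \eqref{eq:overlap}. Choose its sign so that it has positive rank on $X$. Since $-1$ is induced by the shift, we may replace $g$ by $-g$ if necessary and assume that $g(u)$ has positive rank on $Y$. The intersection in \eqref{eq:overlap} is open. It therefore contains a rational point for which the corresponding classes $H\in\Amp(X)$ and $H'\in\Amp(Y)$ are generic for $u$ and $g(u)$.

Proposition \ref{prop:moduli} now gives twisted supersingular K3 surfaces $(M,\gamma)$ and $(M',\gamma')$ over $S$, with $M=M_H(u)$ and $M'=M_{H'}(g(u))$. It also gives equivalences $\Psi$ and $\Psi'$, and relatively ample classes $A$ and $A'$. The map $g'=\Psi'^{-1}g\Psi$ preserves the point class, and $g'_0(A)=\pm A'$ by construction. At the geometric generic points $g'$ is an orientation preserving marked isomorphism, by (3) and Proposition \ref{prop:necessary}. Hence $g'_0(A)=A'$.

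\emph{Step 3: identifying the moduli spaces.} Let $I$ be the open and closed subscheme of $\operatorname{Isom}_S(M,M')$ on which the action on $\ell$-adic $H^2$ is $g'_0$. These isomorphisms preserve the polarizations, so $I$ is proper over $S$ by the theorem of Matsusaka and Mumford \cite{MM64}. It is unramified because K3 surfaces have no nonzero vector fields. Each geometric fiber has at most one point, since the automorphism group of a K3 surface acts faithfully on $H^2(\Q_\ell)$ for every $p$ \cite[Theorem 1.4]{Keu16}. The generic fibers are nonempty by Theorem \ref{thm:closed}(2). So $I=S$ by $(*)$.

We may thus assume that $M=M'$ and $g'_0=\mathrm{id}$. Then $g'=e^D$ for a global section $D$ of the degree two part of $\cH(M)$. By Lemma \ref{lem:unipotent}, on the geometric generic fibers $D$ is the class of a $(\gamma'-\gamma)$-twisted line bundle. Lemma \ref{lem:picard} gives $c\in\Br(S)$ and a $(\gamma'-\gamma+c)$-twisted line bundle $L$ on $M$ with class $D$. The two pullbacks of $c$ to $M'\times_SY$ agree, so the kernel of $\Psi'$ also defines an equivalence after both sides are twisted by $c$. The composite
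\[
D(X,\alpha)\xrightarrow{\Psi^{-1}}D(M,\gamma)\xrightarrow{\otimes L}D(M',\gamma'+c)\xrightarrow{\Psi'}D(Y,\beta+c)
\]
induces $g$.
\end{proof}

\section{Applications to Fourier--Mukai partners}\label{sec:applications}

\subsection{Forgetting the marking}
Let $(V,q,K)$ be attached to $(X,\alpha)$ over $k$, and let $\mathbb E$ be the ring of endomorphisms of $V$ that preserve $K$. As $K=K^\perp$, taking adjoints for $b$ defines an involution $a\mapsto\bar a$ of $\mathbb E$.

\begin{Lemma}\label{lem:field}
The ring $\mathbb E$ is a finite field. If $p=2$, a quadratic form on $V$ that vanishes on $K$ is determined by its polar form.
\end{Lemma}
\begin{proof}
Suppose that $a\in\mathbb E$ kills the line $(K+\varphi K)/K$. Then $a\varphi^{i+1}K\subset\varphi^iK$ for all $i$. In the notation of \eqref{eq:stable}, the $\varphi$-stable subspace $aV_k$ lies in the image of $H_{d-1}$, and hence in $K$. Since $K\cap V=0$, we get $a=0$. So $\mathbb E$ embeds in $k$.

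If $p=2$, two quadratic forms with the same polar form differ by the square of a linear form on $V$. A linear form on $V$ that vanishes on $K$ vanishes on $\sum\varphi^iK=V_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unmarked}]
Necessity is Proposition \ref{prop:necessary}. Conversely, an isomorphism of K3 crystals induces an isomorphism of the triples $(V,q,K)$. By Lemma \ref{lem:nikulin} this lifts to an orientation preserving marked isomorphism, and Theorem \ref{thm:closed} applies.

Let $p=2$. An isomorphism of $F$-crystals respects $\tH^{\varphi=1}$ and $\sum\varphi^i\tH$, so it identifies the pairs $(V,K)$. We obtain two forms $q$ and $q'$ on $V$ that vanish on $K$. Their polar forms satisfy $b'(x,y)=b(ax,y)$ with $a=\bar a\in\mathbb E^\times$. The unique square root $a_1\in\mathbb E$ of $a$ is again self-adjoint, so $b'(x,y)=b(a_1x,a_1y)$. Lemma \ref{lem:field} gives $q'=q\circ a_1$. The triples are therefore isomorphic.
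\end{proof}

\subsection{Counting partners in characteristic 2}
For odd $p$ the partners were counted in \cite{Bra21}, and we follow the method used there. Let $O_K(V)$ be the automorphism group of $(V,q,K)$. If $p=2$, Lemma \ref{lem:field} gives $O_K(V)=\{a\in\mathbb E:a\bar a=1\}$. This group is trivial if the involution is trivial. Otherwise $\#\mathbb E=2^{2m}$ for some $m\ge1$, and the group has order $2^m+1$.

\begin{Theorem}
Let $p=2$ and $\sigma=\sigma(X,\alpha)$. The number of isomorphism classes of twisted K3 surfaces over $k$ that are Fourier--Mukai partners of $(X,\alpha)$ is
\[
\frac{(2^\sigma+1)(2^{\sigma-1}-1)}{\#O_K(V)}+
\begin{cases}1&\text{if }\sigma\le10,\\0&\text{if }\sigma=11.\end{cases}
\]
\end{Theorem}
\begin{proof}
A partner has Picard number $22$. Its vector $f$ determines an $O_K(V)$-orbit of singular vectors in $V$.

The zero vector occurs if and only if $\sigma\le10$. Necessity is clear. If $\sigma\le10$, then $N$ contains a hyperbolic plane \cite[Corollary 1.13.5]{Nik79} and Corollary \ref{cor:partner} applies. If $\sigma\ge2$, some nonzero singular vector occurs, by Step 3 in the proof of Theorem \ref{thm:closed}. Then all of them occur, by Witt's theorem, Lemma \ref{lem:nikulin} and Corollary \ref{cor:partner}.

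Suppose that two partners give the same orbit, so that there is an isomorphism $\theta$ of their data $(V,q,K,f)$. We claim that $\theta$ lifts to an orientation preserving isometry preserving $v$. If $f=0$, apply Lemma \ref{lem:nikulin} to the N\'eron--Severi lattices. If $f\ne0$, decompose both lattices as in Lemma \ref{lem:plane}. Lift the map induced by $\theta$ on $f^\perp/f=\NS^\vee/\NS$ by Lemma \ref{lem:nikulin}, and extend the lift by $v\mapsto v$ and $w\mapsto w$. The result differs from $\theta$ by an isometry of $V$ that is trivial on $f$ and on $f^\perp/f$. Such an isometry is determined by the component in $\NS^\vee/\NS$ of the image of $w/p$. It is therefore induced by a transvection
\[
z\mapsto z+\langle y,z\rangle v-\langle v,z\rangle y-\tfrac12y^2\langle v,z\rangle v,\qquad y\in\NS^\vee.
\]
This preserves $N$, because $\langle v,N\rangle=p\Z$ and $py^2/2\in\Z$. The claim follows. Step 2 in the proof of Theorem \ref{thm:closed} now gives an isomorphism of the two surfaces that identifies their Brauer classes.

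Finally, a nonsplit form of dimension $2\sigma$ over $\F_2$ has $(2^\sigma+1)(2^{\sigma-1}-1)$ nonzero singular vectors. The group $O_K(V)$ acts freely on them because $\mathbb E$ is a field.
\end{proof}

\subsection{Arbitrary ground fields}

\begin{Corollary}\label{cor:fields}
Let $(X,\alpha)$ and $(Y,\beta)$ be twisted supersingular K3 surfaces over any field $F$ of positive characteristic. There is an equivalence $D(X,\alpha)\cong D(Y,\beta+c)$ for some $c\in\Br(F)$ if and only if there is a Galois equivariant, orientation preserving isomorphism of the marked K3 crystals over $\bar F$. The class $c$ vanishes if $F$ is finite. It also vanishes if $\alpha=\beta=0$ and $Y$ has a zero-cycle of degree one.
\end{Corollary}
\begin{proof}
The first assertion is Theorem \ref{thm:main} for $S=\Spec F$, and finite fields have trivial Brauer group. In the last case $\Pic(Y)$ is the group of Galois invariants of $\Pic(Y_{\bar F})$, so every invariant Mukai vector is the class of an object of $D(Y)$. Let $\Phi$ be the equivalence, and choose $E\in D(Y)$ with class $\Phi(v)$. Then $\RHom(E,\Phi(\cO_X))$ is a $c$-twisted complex on $\Spec F$ with Euler characteristic $1$. Its determinant trivializes $c$.
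\end{proof}

\begin{Example}\label{ex:brauer}
Let $X_0$ be a supersingular K3 surface over $k$, let $F=k(s,t)$, and put $X=X_0\otimes_kF$. Let $c\in\Br(F)$ have prime order $\ell\ne p$. The pairs $(X,0)$ and $(X,c)$ have the same marked crystal, with trivial Galois action. For $E_0\in D(X)$ and $E\in D(X,c)$, the complex $\RHom(E_0,E)$ is $c$-twisted, so $\ell$ divides $\chi(E_0,E)$. The classes $[E_0]$ exhaust $N$, which is unimodular at $\ell$. Thus $[E]\in\ell N$, and all Euler pairings in $D(X,c)$ are divisible by $\ell$. This fails in $D(X)$, so the two categories are not equivalent over $F$.
\end{Example}

\begin{Example}\label{ex:marking}
Let $p$ be odd, let $E$ be a supersingular elliptic curve, and let $X_0$ be the Kummer surface of $E\times E$. Work over a finite field $\F_q$ over which $E[2]$ and all divisor classes on $X_0$ are defined. Fix $0\ne a\in E[2]$. The maps
\[
(x,y)\mapsto(x+a,-y+a)\qquad\text{and}\qquad(x,y)\mapsto(x+a,-y)
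\]
induce nonsymplectic involutions $\iota_1$ and $\iota_2$ of $X_0$. Let $X_1$ and $X_2$ be the corresponding quadratic twists.

The crystal $H^2(X_0/W(\F_q))$ is the orthogonal sum of the part coming from $E\times E$ and the span of the sixteen exceptional curves. The involutions agree on the first summand, and both permute the sixteen curves freely. So they are conjugate as automorphisms of the crystal. Hence $X_1$ and $X_2$ have isomorphic Mukai crystals over $W(\F_q)$.

On the other hand, $\iota_1$ has no fixed points, while the fixed locus of $\iota_2$ consists of two elliptic curves. Lift $E$ to characteristic $0$ and apply \cite[Theorem 4.2.2]{Nik83}. The invariant sublattices of $H^2(\Z_2)$ then have discriminant groups of orders $2^{10}$ and $2^8$. So the Mukai lattices of $X_1$ and $X_2$ are not equivariantly isometric, and $D(X_1)\not\cong D(X_2)$ over $\F_q$.
\end{Example}

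\appendix

\section{Lifting to characteristic zero}

Both lemmas below are adaptations of known arguments. We include the proofs to make clear that they allow $p=2$.

\begin{Lemma}\label{lem:nonempty}
Let $(X,\alpha)$ be a twisted K3 surface over $k$ with an ample class $H$, and let $u$ be an isotropic class of rank $r>0$ in its numerical Grothendieck group. There exist a twisted bundle $G_0$ of rank $r$ with $c_1(G_0)=c_1(u)$, and a sheaf with class $u$ that is semistable with respect to $G_0$ and $H$.
\end{Lemma}
\begin{proof}
The determinant of $u$ is an $r\alpha$-twisted line bundle, so it determines a lift $\alpha'\in H^2(X,\mu_r)$. By \cite[\S2]{Bra23}, the corresponding $\mu_r$-gerbe carries a twisted bundle $G_0$ of rank $r$, with trivial determinant and vanishing traceless $\Ext^2$. Such a bundle extends along every projective deformation of $(X,\alpha')$ over a complete local ring. We have $u=[G_0]+mv$ for some integer $m$.

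By \cite[Theorem 1.1]{Bra23}, the triple $(X,\alpha',H)$ lifts to characteristic $0$. There $\alpha'$ deforms uniquely with the surface, so we may deform further to Picard number one. On that surface there is a semistable sheaf with the isotropic class $[G_0]+mv$, by Yoshioka's existence theorem \cite[Theorem 3.16]{Yos06}. Since relative moduli of semistable sheaves are universally closed, specializing twice gives the required sheaf on $X$.
\end{proof}

The second lemma follows Lieblich and Olsson \cite[\S6]{LO15}.

\begin{Lemma}\label{lem:filtered}
Let $\Phi\colon D(X)\to D(Y)$ be an equivalence of K3 surfaces over $k$. Suppose that it fixes $(1,0,0)$ and $(0,0,1)$, and that it sends $(0,A,0)$ to $(0,H,0)$ with $A$ and $H$ ample. Then its action on $H^2(\Q_\ell)$ is induced by an isomorphism $X\to Y$.
\end{Lemma}
\begin{proof}
Lift $(Y,H)$ to a polarized K3 surface $\mathcal Y$ over a complete discrete valuation ring $R$ of characteristic $0$ with residue field $k$ \cite{Del81}. The simple perfect complexes on the fibers of $\mathcal Y$ with no negative self-extensions and with Mukai vector $(0,0,1)$ form a $\mathbb G_m$-gerbe over an algebraic space $M$ \cite{Lie06}. The trace identifies their obstructions with those of their determinants \cite{LO22}, which are trivial. So $M$ is smooth over $R$. The complexes have Euler characteristic $1$. Hence there is a universal complex, which we normalize so that its pushforward to $M$ has trivial determinant.

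The kernel $\cP$ of $\Phi$ defines a map $X\to M_k$. It is injective on points and bijective on tangent spaces, so it is an open immersion. Completing $M$ along it gives a formal lift of $X$.

For a line bundle $L$ on $Y$, the complex $R\mathrm{pr}_{X*}(\cP\otimes L)$ is dual to $\Phi^{-1}(L^{-1})$. Taking $L=\cO_Y$ shows that $\cP$ is normalized as above, so the universal complex lifts $\cP$. Taking $L=H$ and passing to determinants shows that $A$ lifts. The formal lift therefore algebraizes to a polarized K3 surface $\mathcal X$ over $R$, and the kernel algebraizes by Grothendieck existence for complexes \cite{Lie06}.

Being an equivalence is an open condition on the base, so we get an equivalence of geometric generic fibers. By smooth proper base change it again fixes $(1,0,0)$ and $(0,0,1)$ and respects the polarizations. By the Lefschetz principle and the complex Torelli theorem, its action on $H^2$ is induced by a polarized isomorphism. After a finite extension of $R$, this isomorphism specializes to the required one \cite{MM64}.
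\end{proof}

\end{document}
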